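# A short proof of stationary scattering theory for $C^2$ long-range potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ito and Skibsted proved that the limiting resolvents of a Schrödinger operator with a $C^2$ long-range potential have WKB asymptotics at every positive energy. We give a short proof under the same hypotheses, quoting only the limiting absorption principle. After a small complex short-range perturbation the WKB wave is an exact solution near infinity. Dividing by it, we obtain the asymptotics from one first order multiplier identity. No regularization of the potential, strong radiation condition bounds or eikonal coordinates are needed. We also recover the solution of the eikonal equation, the scattering matrix, the description of generalized eigenfunctions, the generalized Fourier transforms, and their identification with time-dependent wave operators.

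## 1. Introduction

### 1.1. Setting

This paper concerns the scattering theory of
$$H=-\tfrac12\Delta+V+q\quad\text{on }\mathcal H=L^2(\mathbb R^d),\quad d\ge2 .$$
We write $x=r\omega$ with $r=|x|$, and $k=\sqrt{2\lambda}$ for an energy $\lambda>0$. Let $\mathcal G=L^2(\mathbb S^{d-1})$, and let $\Lambda=-\Delta_{\mathbb S^{d-1}}\geq 0$. We use the weighted spaces $L^2_t=\langle x\rangle^{-t}L^2$ and $H^2_t=\langle x\rangle^{-t}H^2$. Inner products are linear in the second entry. Our standing hypothesis is that of [IS].

**Condition 1.1.** The potentials $V$ and $q$ are real. For some $l\ge2$, $\sigma,\tau\in(0,1)$ and $\rho\in(0,1]$, we have $V\in C^l(\mathbb R^d)$ and
$$|\partial^\alpha V|\le C\langle x\rangle^{-m(|\alpha|)}\ \ \text{for }|\alpha|\le l;\qquad m(n)=\sigma+n-\tfrac{1-\rho}2(n-2)_+ ,$$
and $\langle x\rangle^{1+\tau}q(1-\Delta)^{-1}$ is compact. The operator $H$ has no positive eigenvalues.

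Only Theorems 1.2 and 1.8 refer to $l>2$. Everywhere else $l=2$ suffices.

Stationary theories for $C^3$ or $C^4$ potentials are due to Isozaki [Is], Ikebe–Isozaki [II] and Gâtel–Yafaev [GY]; see also [Ik, Sa]. Asymptotic completeness with two derivatives is treated in [Hö, Chapter XXX] and [DG, Section 4.7]. The full theory at fixed energy with two derivatives is due to Ito and Skibsted [IS], and its central result is Theorem 1.4 below.

Their proof replaces $V$ by a smooth potential and constructs a phase for it with four controlled derivatives. It then establishes strong radiation condition bounds, of the kind introduced in [HS], by a fourth order commutator estimate. Finally it takes a limit in eikonal coordinates and transfers the result to the original coordinates, phase and potential.

We work with the given potential and phase in ordinary polar coordinates. The proof of Theorem 1.4 consists of Section 3 and Subsection 4.1. The other sections recover the remaining scattering theory of [IS], again without regularization.

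### 1.2. Main results

Apart from Theorem 1.3, the results stated here are those of [IS]. We give their numbers in the arXiv version.

#### 1.2.1. Stationary eikonal equation

Fix a smooth non-decreasing $\chi$ with $\chi=0$ on $(-\infty,4/3]$ and $\chi=1$ on $[5/3,\infty)$, and put $\chi_R(x)=\chi(r/R)$.

**Theorem 1.2** ([IS, Theorem 1.3]). *Let $I\subset(0,\infty)$ be a closed interval. There are $R_0,C>0$ with the following property. For $R\ge R_0$ and $\lambda\in I$, let $S(\lambda,x)$ be the distance from $0$ to $x$ in the metric $2(\lambda-\chi_RV)\,dx^2$. Then $S=kr(1+s)$, where $s\in C^l(I\times\mathbb R^d)$ vanishes for $r\le R$. Moreover $\frac12|\nabla S|^2+\chi_RV=\lambda$ for $x\ne0$, and*
$$|\partial_\lambda^j\partial_x^\alpha s|\le C\lambda^{-1-j}\langle x\rangle^{j-m(j+|\alpha|)}\quad\text{for }j+|\alpha|\le l.\tag{1.1}$$

#### 1.2.2. Stationary scattering theory at fixed energy

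Let $1_0$ and $1_n$, $n\geq1$, be the indicator functions of $\{r<1\}$ and $\{2^{n-1}\le r<2^n\}$. The spaces $\mathcal B$ and $\mathcal B^*$ of [AH] have the norms
$$\|\psi\|_{\mathcal B}=\sum_n2^{n/2}\|1_n\psi\|,\qquad \|u\|_{\mathcal B^*}=\sup_n2^{-n/2}\|1_nu\|.$$
The closed subspace $\mathcal B_0^*\subset\mathcal B^*$ is defined by $2^{-n/2}\|1_nu\|\to0$. Let $R(z)=(H-z)^{-1}$. As in [IS], we take the limiting absorption principle as known. It uses only one derivative of $V$.

**Theorem 1.3** ([AIIS, Theorem 1.7 and Corollary 1.9]). *Let $I'\subset(0,\infty)$ be a compact interval and $\beta>1/2$. The operators $R(\lambda\pm i\Gamma)$ and $\nabla R(\lambda\pm i\Gamma)$ are bounded in $\mathcal L(\mathcal B,\mathcal B^*)$ uniformly in $\lambda\in I'$ and $0<\Gamma\le1$. They extend to $\Gamma=0$ with the same bounds, and are norm continuous on $I'\times[0,1]$ in $\mathcal L(L^2_\beta,L^2_{-\beta})$.*

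Commuting with weights shows that $R(z)\in\mathcal L(L^2_t,H^2_t)$ for non-real $z$ and all real $t$. By $R(z)=R(i)+(z-i)R(i)R(z)$, the continuity of the resolvent therefore holds in $\mathcal L(L^2_\beta,H^2_{-\beta})$. Also, for $\psi\in\mathcal B$ the function $u=R(\lambda\pm i0)\psi$ lies in $H^2_{\rm loc}$ and solves $(H-\lambda)u=\psi$.

Let $I\subset(0,\infty)$ be a closed interval and $R>0$. A *phase on $I$* is a real function $S=kr(1+s)\in C(I;C^2(\{r>R\}))$ such that
$$\tfrac12|\nabla S|^2+V=\lambda,\qquad |\partial_x^\alpha s|\le C\langle x\rangle^{-\epsilon-|\alpha|}\ \ \text{for }|\alpha|\le2.\tag{1.2}$$
Here $\epsilon,C>0$ can be chosen uniformly on each compact subset of $I$. Theorem 1.2 supplies a phase, with $2R$ in place of $R$. For $\xi\in\mathcal G$ put
$$\phi_\pm[\xi]=(2\pi/k)^{1/2}\chi_R\,r^{-(d-1)/2}e^{\pm iS(\lambda,x)}\xi(\omega).$$

**Theorem 1.4** (Main theorem; [IS, Theorem 1.5]). *Let $S$ be any phase on $I$.*

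1. *For every $\lambda\in I$ there are unique $F^\pm(\lambda)\in\mathcal L(\mathcal B,\mathcal G)$ with*
$$R(\lambda\pm i0)\psi-\phi_\pm[F^\pm(\lambda)\psi]\in\mathcal B_0^*\quad\text{for all }\psi\in\mathcal B .$$
2. *The maps $(\lambda,\psi)\mapsto F^\pm(\lambda)\psi$ are continuous on $I\times\mathcal B$.*
3. *One has $(H-\lambda)F^\pm(\lambda)^*=0$ and $F^\pm(\lambda)^*F^\pm(\lambda)=\delta(H-\lambda):=\pi^{-1}\operatorname{Im}R(\lambda+i0)$.*
4. *Each $F^\pm(\lambda)$ has dense range.*

**Corollary 1.5** ([IS, Corollary 1.8]). *There is a unique unitary $\mathsf S(\lambda)$ on $\mathcal G$ with $F^+(\lambda)=\mathsf S(\lambda)F^-(\lambda)$. It is strongly continuous in $\lambda\in I$.*

Let $\mathcal E_\lambda$ be the space of distributional solutions $\phi\in\mathcal B^*$ of $(H-\lambda)\phi=0$.

**Theorem 1.6** ([IS, Theorem 1.10]). *Let $\lambda\in I$. The maps $F^\pm(\lambda)^*\colon\mathcal G\to\mathcal E_\lambda$ are topological isomorphisms, and $F^\pm(\lambda)\colon\mathcal B\to\mathcal G$ and $\delta(H-\lambda)\colon\mathcal B\to\mathcal E_\lambda$ are onto. In the relation*
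$$\phi-\phi_+[\xi_+]+\phi_-[\xi_-]\in\mathcal B_0^*,\qquad(\phi,\xi_+,\xi_-)\in\mathcal E_\lambda\times\mathcal G\times\mathcal G,\tag{1.3}$$
*any one entry may be prescribed, and it determines the other two. They satisfy*
$$\phi=2\pi iF^\pm(\lambda)^*\xi_\pm,\quad \xi_+=\mathsf S(\lambda)\xi_-,\quad \|\xi_\pm\|^2=\frac k{2\pi}\lim_{n\to\infty}2^{-n}\|1_n\phi\|^2.\tag{1.4}$$

#### 1.2.3. Generalized Fourier transforms

Let $P_H$ be the spectral measure of $H$, and put $\mathcal H_I=P_H(I)\mathcal H$ and $\widetilde{\mathcal H}_I=L^2(I;\mathcal G)$.

**Theorem 1.7** ([IS, Theorem 1.12]). *The maps $P_H(I)\psi\mapsto F^\pm(\cdot)\psi$, $\psi\in\mathcal B$, extend to unitary operators $\mathcal F^\pm\colon\mathcal H_I\to\widetilde{\mathcal H}_I$, which transform $H$ into multiplication by $\lambda$. If $S_1$ is another phase on $I$, then*
$$\Theta(\lambda,\omega)=\lim_{r\to\infty}(S_1-S)(\lambda,r\omega)$$
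*exists locally uniformly on $I\times\mathbb S^{d-1}$, and $\mathcal F_1^\pm=e^{\mp i\Theta}\mathcal F^\pm$.*

#### 1.2.4. Time-dependent scattering theory

For $\mu>0$ and $T\ge0$ put $\Omega_{\mu,T}=\{(t,x):t>T,\ r\ge\mu t\}$. Let $J=[\mu^2/2,\infty)$, with interior $J^\circ$.

**Theorem 1.8** ([IS, Theorem 1.14]). *Let $0<\mu'<\mu$, and take $S$ from Theorem 1.2 with $I=[\mu'^2/2,\infty)$ and $R$ large. For $(t,x)\in\Omega_{\mu,0}$ the function $S(\lambda,x)-\lambda t$ has exactly one critical point $\lambda_c\in I$. The critical value $K(t,x)$, called the Legendre transform of $S$, is $C^l$ and solves $\partial_tK+\frac12|\nabla K|^2+\chi_RV=0$. Uniformly in large $R$,*
$$\bigl|\partial_t^j\partial_x^\alpha\bigl(K-r^2/(2t)\bigr)\bigr|\le Ct^{1-j}\langle x\rangle^{-\sigma-|\alpha|}\quad\text{for }j+|\alpha|\le2.\tag{1.5}$$

A *time-dependent phase* is a real $K\in C^2(\Omega_{\mu,T})$ which solves $\partial_tK+\frac12|\nabla K|^2+V=0$ and obeys (1.5) for $j=0$, with some $\epsilon>0$ in place of $\sigma$. It defines isometries $U^\pm(t)\colon\widetilde{\mathcal H}_J\to\mathcal H$ by
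$$(U^\pm(t)h)(x)=e^{\mp3\pi i/4}t^{-1}r^{1-d/2}e^{\pm iK(t,x)}h\bigl(r^2/(2t^2),\omega\bigr).$$

**Theorem 1.9** ([IS, Theorems 1.17 and 1.20]). *Let $K$ be a time-dependent phase.*

1. *The strong limits $W^\pm=\lim_{t\to\infty}e^{\pm itH}U^\pm(t)$ exist. They map $\widetilde{\mathcal H}_{J'}$ unitarily onto $\mathcal H_{J'}$ for each closed interval $J'\subset J$.*
2. *For another such phase $K_1$, the limit $\Phi(\lambda,\omega)=\lim_{t\to\infty}(K_1-K)(t,kt\omega)$ exists locally uniformly on $J^\circ\times\mathbb S^{d-1}$, and $W_1^\pm=W^\pm e^{\pm i\Phi}$.*
3. *For any phase $S$ on $I$ there is a real $\Psi\in C((I\cap J^\circ)\times\mathbb S^{d-1})$ with $(W^\pm)^*=e^{\mp i\Psi}\mathcal F^\pm$ on $\mathcal H_{I\cap J}$. For the pair $S,K$ of Theorem 1.8 one can take $\Psi=0$.*

**Remark 1.10.** In [IS] the convergence to $\Phi$ and the continuity of $\Psi$ are also asserted at the endpoint $\lambda=\mu^2/2$. For general $K$ they can fail there; see Remark 5.3. The operator identities are unaffected.

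### 1.3. Key bound

From now on we decrease $\epsilon$ in (1.2) so that $\epsilon\le\min\{\tau,1/2\}$. We regard functions of $x$ as $\mathcal G$-valued functions of $r$, while $\nabla$ remains the Euclidean gradient.

**Theorem 1.11.** *Let $S$ be a phase on $I$ and $\lambda\in I$. For a dense set of $\psi\in\mathcal B$, the function $w=r^{(d-1)/2}e^{-iS}R(\lambda+i0)\psi$ satisfies, for some $r_0=r_0(\psi)$,*
$$\partial_r^2w-r^{-2}\Lambda w=-2i\nabla S\cdot\nabla w\quad\text{for }r>r_0,\tag{1.6}$$
$$\int_{r_0}^\infty r^{1-\epsilon}\|\nabla w\|_{\mathcal G}^2\,dr<\infty.\tag{1.7}$$

**Remarks 1.12.**

1) The equation for $w$ normally has a zeroth order term containing $\Delta S$. It decays too slowly for a direct proof of (1.7), and integrating it by parts costs a third derivative of $S$. Our main observation is that on a dense set of data this term can be removed exactly, if one allows a non-self-adjoint perturbation.

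2) The multiplier identity is of the classical Rellich–Morawetz type. See [IkS], see [Is, PV] for versions with an eikonal phase, and see [La] for radiation bounds at low regularity. For rapidly decaying potentials [BVZ] proves an endpoint version of (1.7), and suggests using an eikonal phase for slower decay. Deducing a limit on the sphere from radiation bounds is the scheme of Jäger, Ikebe and Saitō; see [Sa]. Division by an exact solution is the familiar ground state substitution.

3) The strong bounds [IS, Theorem 1.23] for $C^4$ potentials are neither used nor reproved here.

Section 2 proves Theorem 1.2, and is not used in Sections 3 and 4. Section 3 proves Theorem 1.11. Sections 4 and 5 treat the stationary and time-dependent theories.

## 2. Eikonal equation

In place of the variational scheme of [CS, IS], we use the classical method of characteristics and invert the exponential map directly.

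*Proof of Theorem 1.2.* The potential $V_R=\chi_RV$ obeys the bounds of Condition 1.1 uniformly in $R\ge1$. All constants below are independent of $\lambda\in I$ and of large $R$.

*Step I.* For $\theta\in\mathbb S^{d-1}$ solve
$$\ddot y=-(2\lambda)^{-1}\nabla V_R(y),\qquad y(0)=0,\quad\dot y(0)=\theta .$$
Then $y$ and $\dot y$ are $C^{l-1}$ in $(\lambda,t,\theta)$, and $y=t\theta$ for $t\le R$. Conservation of energy gives $|\dot y|=\nu(y)$, where $\nu=(1-V_R/\lambda)^{1/2}$. As long as $|\dot y-\theta|\le1/2$ we have $t/2\le|y|\le3t/2$, and the equation then gives $|\dot y-\theta|\le CR^{-\sigma}$. For large $R$ these bounds therefore hold for all $t$.

Put $z=t\theta$, $Y(\lambda,z)=y$ and $A(\lambda,z)=t\dot y-y$. Suppressing $\lambda$, we have
$$Y(z)=z-\frac{|z|^2}{2\lambda}\int_0^1(1-\kappa)(\nabla V_R)(Y(\kappa z))\,d\kappa,\qquad A(z)=-\frac{|z|^2}{2\lambda}\int_0^1\kappa(\nabla V_R)(Y(\kappa z))\,d\kappa.\tag{2.1}$$
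The integrands vanish for $\kappa t\le R$. Differentiation gives, for $t\geq R$,
$$|\nabla Y(t\theta)-1|\le C\int_R^tu^{-1-\sigma}\bigl(1+|\nabla Y(u\theta)|\bigr)\,du .$$
By Gronwall's inequality $|\nabla Y-1|\le CR^{-\sigma}\le1/2$. Hence $Y(\lambda,\cdot)$ is a diffeomorphism of $\mathbb R^d$, and its inverse $Z$ is jointly $C^{l-1}$.

*Step II.* Let $\gamma=(1-\rho)/2$. Let $D^n$ denote any product of $n$ of the vector fields $\lambda\partial_\lambda$ and $z_i\partial_{z_j}$. These commute with dilations of $z$. For a weight $p=\lambda^a|z|^b$, write $f\in\Sigma(p)$ if
$$|D^nf|\le Cp\,\langle z\rangle^{\gamma(n-1)_+}\quad\text{for }0\le n\le l-1,\ z\ne0.$$
Then $\nabla V_R\in\Sigma(|z|^{-1-\sigma})$ and $\Sigma(p)\Sigma(p')\subset\Sigma(pp')$. By the chain rule, $D^n(f(\lambda,Y))$ is a sum of terms
$$\bigl((\lambda\partial_\lambda)^{n_0}\nabla^jf\bigr)(\lambda,Y)[D^{n_1}Y,\dots,D^{n_j}Y];\qquad n_0+\dots+n_j=n,\quad n_1,\dots,n_j\ge1.\tag{2.2}$$
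Suppose $n\geq 1$, $f\in\Sigma(p)$, and each $D^{n_i}Y$ obeys the bound defining $\Sigma(|z|)$. Then (2.2) is $O(p\langle z\rangle^{\gamma(n-1)})$, because $(n_0+j-1)+\sum_{i\ge1}(n_i-1)=n-1$.

We show $Y\in\Sigma(|z|)$ by induction on $n$. Apply $D^n$ to (2.1). The preceding estimate covers all terms except the one containing $\nabla^2V_R\,D^nY$. So $\eta(t)=t^{-1}|D^nY(t\theta)|$ satisfies
$$\eta(t)\le Ct^{\gamma(n-1)}+C\int_R^tu^{-1-\sigma}\eta(u)\,du\quad\text{for }t\geq R,$$
and Gronwall's inequality completes the induction.

Next apply $D^n$ to $Y(\lambda,Z)=x$ and solve for the term $\nabla Y\,D^nZ$. The same estimate gives $Z\in\Sigma(|x|)$ by induction. Finally $A\in\Sigma(\lambda^{-1}|z|^{1-\sigma})$ by (2.1), since $\kappa^{-\sigma}$ is integrable on $(0,1)$. Thus
$$a:=A(\lambda,Z)/r\in\Sigma(\lambda^{-1}r^{-\sigma}).$$

*Step III.* Given $x\ne0$, let $t\theta=Z(\lambda,x)$. The path $\tilde y(u)=y(ku)$ solves Newton's equation for $V_R$ at energy $\lambda$ and reaches $x$ at time $t/k$. Define $S$ as its action,
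$$S(\lambda,x)=\int_0^{t/k}\bigl(\tfrac12|\tilde y'|^2-V_R(\tilde y)+\lambda\bigr)du=\int_0^{t/k}|\tilde y'|^2du .$$
Differentiating the first integral and integrating by parts yields
$$\nabla S=k\dot y(t),\qquad\partial_\lambda S=t/k.\tag{2.3}$$
Hence $S$ is $C^l$, solves the eikonal equation, and equals $kr$ for $r\le R$. In the metric $2(\lambda-V_R)dx^2$ the form $dS$ has norm one, so every path from $0$ to $x$ has length at least $S$. The path $\tilde y$ has length exactly $S$. Thus $S$ is the distance.

*Step IV.* From $t\dot y=r(\omega+a)$ and $|\dot y|=\nu$ we get
$$\dot y=\nu\,\frac{\omega+a}{|\omega+a|},\qquad \frac tr=\frac{|\omega+a|}\nu .$$
Both $a$ and $\nu-1$ lie in $\Sigma(\lambda^{-1}r^{-\sigma})$ and are $O(R^{-\sigma})$. By Taylor's formula and the chain rule, $\dot y-\omega$ and $t/r-1$ lie in the same class. So (2.3) gives $D(S-kr)\in\Sigma(\lambda^{-1/2}r^{1-\sigma})$, and radial integration gives $|S-kr|\le C\lambda^{-1/2}r^{1-\sigma}$. Dividing by $kr$, we find
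$$|D^ns|\le C\lambda^{-1}\langle x\rangle^{-\sigma+\gamma(n-2)_+}\quad\text{for }n\le l.$$
This is (1.1). ∎

## 3. Radiation condition bound

### 3.1. Notation

Fix a phase $S$ and $\lambda\in I$. By (1.2),
$$\nabla S=k\omega+O(r^{-\epsilon}),\qquad\nabla^2S=kr^{-1}(1-\omega\otimes\omega)+O(r^{-1-\epsilon}).\tag{3.1}$$
Let $\operatorname{Div}X=r^{d-1}\operatorname{div}(r^{1-d}X)$ be the divergence for the measure $dr\,d\omega$. Then
$$\frac d{dr}\int_{\mathbb S^{d-1}}X\cdot\omega\,d\omega=\int_{\mathbb S^{d-1}}\operatorname{Div}X\,d\omega,\qquad L:=\operatorname{Div}\nabla=\partial_r^2-r^{-2}\Lambda .$$
By (3.1), $LS=\Delta S-(d-1)r^{-1}\partial_rS=O(r^{-1-\epsilon})$. Put $\varphi=r^{-(d-1)/2}e^{iS}$. For $r>R$ the eikonal equation gives
$$(H-\lambda)(\varphi w)=\varphi\bigl(-\tfrac12Lw-i\nabla S\cdot\nabla w+Qw\bigr);\qquad Q=q-\tfrac i2LS+\tfrac{(d-1)(d-3)}{8r^2}.\tag{3.2}$$
We fix $\beta=1/2+\epsilon/4$.

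### 3.2. Proof of the key bound

*Proof of Theorem 1.11. Step I.* We first remove $Q$ near infinity. For $N>R$ let $Q_N=1_{\{r>N\}}Q$. The operators $\langle x\rangle^{1+\epsilon}Q_N\colon H^2\to L^2$ are uniformly bounded, so
$$\|Q_N\|_{\mathcal L(H^2_{-\beta},L^2_\beta)}\le CN^{-\epsilon/2}.$$
Let $f\in C_c^\infty(\mathbb R^d)$, and take $N$ large with $\operatorname{supp}f\subset\{r<N\}$. By Theorem 1.3, a Neumann series defines
$$\psi_\Gamma=\bigl(1-Q_NR(\lambda+i\Gamma)\bigr)^{-1}f\in L^2_\beta,\qquad u_\Gamma=R(\lambda+i\Gamma)\psi_\Gamma\in H^2_{-\beta}.$$
Both depend continuously on $\Gamma\in[0,1]$. Since $\|\psi_0-f\|_{L^2_\beta}\le CN^{-\epsilon/2}\|f\|_{L^2_\beta}$, the vectors $\psi_0$ obtained in this way are dense in $\mathcal B$. We prove the theorem for them, keeping $f$ and $N$ fixed.

By construction $(H-\lambda-i\Gamma)u_\Gamma=f+Q_Nu_\Gamma$. So by (3.2), $w=u_\Gamma/\varphi$ satisfies
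$$Lw=-2iM\quad\text{for }r>N;\qquad M:=\nabla S\cdot\nabla w+\Gamma w.\tag{3.3}$$
For $\Gamma=0$ this is (1.6).

*Step II.* Consider the vector field
$$X=|\nabla w|^2\nabla S-2\operatorname{Re}(\overline M\nabla w).$$
It is in $W^{1,1}_{\rm loc}$, because $w\in H^2_{\rm loc}$ and $S\in C^2$. By (3.3), $\operatorname{Re}(\overline MLw)=0$. The other terms of $\operatorname{Div}X$ containing second derivatives of $w$ cancel, and we are left with
$$\operatorname{Div}X=(LS-2\Gamma)|\nabla w|^2-2\nabla\overline w\cdot(\nabla^2S)\nabla w .$$
Let $E(r)=\int X\cdot\omega\,d\omega$, which is locally absolutely continuous. Write $\|\nabla w\|_{\mathcal G}^2=a+b$, where $a=\|\partial_rw\|_{\mathcal G}^2$ and $b=r^{-2}\|\Lambda^{1/2}w\|_{\mathcal G}^2$. By (3.1),
$$\begin{aligned}E&=k(b-a)+O(r^{-\epsilon})(a+b)-2\Gamma\operatorname{Re}\langle w,\partial_rw\rangle_{\mathcal G},\\ E'&=-2kr^{-1}b+O(r^{-1-\epsilon})(a+b)-2\Gamma(a+b).\end{aligned}$$
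Consequently
$$(r^{2-\epsilon}E)'\le-r^{1-\epsilon}\bigl(k(2-\epsilon)a+k\epsilon b-Cr^{-\epsilon}(a+b)\bigr)+2\Gamma r^{-\epsilon}\bigl(2r\sqrt a\,\|w\|_{\mathcal G}-r^2a\bigr).$$
The last bracket is at most $\|w\|_{\mathcal G}^2$. So there is $r_1>\max\{N,1\}$, independent of $\Gamma$, such that
$$(r^{2-\epsilon}E)'\le-\tfrac12k\epsilon\,r^{1-\epsilon}\|\nabla w\|_{\mathcal G}^2+2\Gamma\|w\|_{\mathcal G}^2\quad\text{for }r>r_1.\tag{3.4}$$

*Step III.* Let $\Gamma>0$. Then $u_\Gamma\in H^2_\beta$, so $\int^\infty r|E|\,dr<\infty$ and $r^2E\to0$ along a sequence of radii. Integrate (3.4) up to these radii, and average the lower limit over $(r_1,r_0)$, where $r_0=r_1+1$. This gives
$$\tfrac12k\epsilon\int_{r_0}^\infty r^{1-\epsilon}\|\nabla w\|_{\mathcal G}^2\,dr\le\int_{r_1}^{r_0}r^2|E|\,dr+2\Gamma\|u_\Gamma\|_{\mathcal H}^2 .$$
As $\Gamma\to0$ we have $u_\Gamma\to u_0$ in $H^2_{-\beta}$. Also $\Gamma\|u_\Gamma\|^2=\operatorname{Im}\langle\psi_\Gamma,u_\Gamma\rangle$. Hence the right-hand side stays bounded, and Fatou's lemma gives (1.7). ∎

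## 4. Stationary scattering theory

Since $H$ commutes with complex conjugation, it suffices to treat the upper sign and set $F^-(\lambda)\psi=\overline{F^+(\lambda)\overline\psi}$. Once $F^+(\lambda)$ exists, the arguments by Green's formula and duality are standard; compare [AH, GY, IS].

### 4.1. Stationary wave operators

Call $u\in H^2_{\rm loc}$ *outgoing with amplitude* $\xi\in\mathcal G$ if
$$(H-\lambda)u\in\mathcal B,\qquad u-\phi_+[\xi]\in\mathcal B_0^*,\qquad(\partial_r-ik)u\in\mathcal B_0^*.$$
For large $n$ we have $2^{-n}\|1_n\phi_+[\xi]\|^2=(\pi/k)\|\xi\|^2$. So the middle condition determines $\xi$, and
$$\|\xi\|\le(k/\pi)^{1/2}\|u\|_{\mathcal B^*}.\tag{4.1}$$

*Proof of Theorem 1.4. Step I.* Let $\psi$ and $w$ be as in Theorem 1.11. We show that $u=R(\lambda+i0)\psi$ is outgoing. Norms in this step are those of $\mathcal G$, and $r$ is large. Put
$$v=w+(2ik)^{-1}\partial_rw,\qquad\zeta=e^{-\Lambda/r}v .$$
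These are locally absolutely continuous in $r$, and (1.6) reads
$$v'=(2ik)^{-1}r^{-2}\Lambda w-k^{-1}(\nabla S-k\omega)\cdot\nabla w .$$
We have $\|\Lambda^{1/2}w\|\le r\|\nabla w\|$, and the spectral theorem gives $\|\Lambda^je^{-\Lambda/r}\|\le r^j$ for $j=0,\frac12,1$. Since $\zeta'=r^{-2}\Lambda e^{-\Lambda/r}v+e^{-\Lambda/r}v'$, it follows that
$$\|\zeta'\|\le C(r^{-1/2}+r^{-1}+r^{-\epsilon})\|\nabla w\|\le Cr^{-(1+\epsilon)/2}\cdot r^{(1-\epsilon)/2}\|\nabla w\| .$$
This is integrable by (1.7) and the Cauchy–Schwarz inequality. So $\zeta$ has a limit $\zeta_\infty$ in $\mathcal G$.

The inequality $1-e^{-y}\le y^{1/2}$ gives $\|w-\zeta\|\le Cr^{1/2}\|\nabla w\|$. By (1.7) again,
$$\frac1T\int_T^{2T}\bigl(\|w-\zeta_\infty\|^2+\|\partial_rw\|^2\bigr)dr\to0\quad\text{as }T\to\infty .$$
As $(\partial_r-ik)u=\varphi\,\partial_rw+O(r^{-\epsilon})u$, the function $u$ is outgoing with amplitude $(k/2\pi)^{1/2}\zeta_\infty$.

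By Theorem 1.3 and (4.1), those $\psi\in\mathcal B$ for which $R(\lambda+i0)\psi$ is outgoing form a closed subspace, on which the amplitude is a bounded linear map. We have shown that this subspace is dense, so it equals $\mathcal B$. Calling the amplitude $F^+(\lambda)\psi$, we obtain (1).

*Step II.* Let $u_1,u_2$ be outgoing with amplitudes $\xi_1,\xi_2$. Apply Green's formula on a ball, average the radius over $(T,2T)$, and let $T\to\infty$. This yields
$$\begin{aligned}\langle(H-\lambda)u_1,u_2\rangle-\langle u_1,(H-\lambda)u_2\rangle&=\lim_{T\to\infty}\frac1{2T}\int_{T<r<2T}\bigl(\overline{u_1}\,\partial_ru_2-\overline{\partial_ru_1}\,u_2\bigr)dx\\&=2\pi i\langle\xi_1,\xi_2\rangle.\end{aligned}\tag{4.2}$$
Taking $u_1=u_2=R(\lambda+i0)\psi$ gives
$$\|F^+(\lambda)\psi\|^2=\langle\psi,\delta(H-\lambda)\psi\rangle,\tag{4.3}$$
which is the second identity of (3).

If $u$ is outgoing with amplitude $\xi$, take $u_1=u_2=u-R(\lambda+i0)(H-\lambda)u$. The left-hand side of (4.2) vanishes, so
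$$F^+(\lambda)(H-\lambda)u=\xi.\tag{4.4}$$
For $u\in C_c^\infty$ we have $\xi=0$, which is the first identity of (3).

*Step III.* Let $\xi\in C^\infty(\mathbb S^{d-1})$. Then $L\xi=O(r^{-2})$ and $\nabla S\cdot\nabla\xi=O(r^{-1-\epsilon})$. By (3.2),
$$\phi_+[\xi]\in H^2_{-\beta},\qquad(H-\lambda)\phi_+[\xi]\in L^2_\beta.\tag{4.5}$$
Thus $\phi_+[\xi]$ is outgoing with amplitude $\xi$, and (4.4) proves (4). Moreover (4.2) gives
$$2\pi i\langle F^+(\lambda)\psi,\xi\rangle=\langle\psi,\phi_+[\xi]\rangle-\langle R(\lambda+i0)\psi,(H-\lambda)\phi_+[\xi]\rangle.\tag{4.6}$$

Restrict $\lambda$ to a compact subinterval of $I$, with a common $\epsilon$. Both vectors in (4.5) are continuous in $\lambda$ by dominated convergence. For $\psi\in C_c^\infty$, Theorem 1.3 then shows that (4.3) and (4.6) are continuous in $\lambda$. So $F^+(\lambda)\psi$ is weakly continuous with continuous norm, and hence continuous. By (4.3), $\|F^+(\lambda)\|$ is locally bounded, and (2) follows by density. ∎

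*Proof of Corollary 1.5.* By (3) and (4), $F^-(\lambda)\psi\mapsto F^+(\lambda)\psi$ is an isometry between dense subspaces. It therefore has a unique unitary extension. Strong continuity follows from (2) and
$$\|(\mathsf S(\lambda')-\mathsf S(\lambda))F^-(\lambda)\psi\|\le\sum_\pm\|F^\pm(\lambda')\psi-F^\pm(\lambda)\psi\|.\qquad∎$$

### 4.2. Generalized eigenfunctions

*Proof of Theorem 1.6. Step I.* Let $\phi\in\mathcal E_\lambda$, $\psi\in\mathcal B$ and $u=R(\lambda+i0)\psi$. Test the equation for $\phi$ against the compactly supported $H^2$ function $(1-\chi_T)u$:
$$\langle(1-\chi_T)\psi,\phi\rangle=-\bigl\langle(\partial_r\chi_T)\partial_ru+\tfrac12(\Delta\chi_T)u,\phi\bigr\rangle .$$
Since $u$ is outgoing, letting $T\to\infty$ gives $|\langle\psi,\phi\rangle|\le C\|F^+(\lambda)\psi\|\,\|\phi\|_{\mathcal B^*}$. By the Riesz representation theorem, $\phi=F^+(\lambda)^*\xi$ for some $\xi$ with $\|\xi\|\le C\|\phi\|_{\mathcal B^*}$.

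Together with Theorem 1.4 (3) and (4), this shows that $F^\pm(\lambda)^*\colon\mathcal G\to\mathcal E_\lambda$ are isomorphisms. An operator whose adjoint is bounded below is onto. So $F^\pm(\lambda)$ map onto $\mathcal G$, and $\delta(H-\lambda)$ maps onto $\mathcal E_\lambda$.

*Step II.* For $\psi\in\mathcal B$, the triple
$$\phi=R(\lambda+i0)\psi-R(\lambda-i0)\psi,\qquad\xi_\pm=F^\pm(\lambda)\psi\tag{4.7}$$
satisfies (1.3) and the first two formulas of (1.4). By Step I, any one entry can be prescribed, and it determines the others among such triples.

By (3.1), $2ike^{2iS}=\partial_re^{2iS}+O(r^{-\epsilon})$. So $T^{-1}\int_T^{2T}e^{2iS}dr\to0$ uniformly in $\omega$. For arbitrary $\xi_\pm\in\mathcal G$ this gives
$$\lim_{n\to\infty}2^{-n}\|1_n(\phi_+[\xi_+]-\phi_-[\xi_-])\|^2=(\pi/k)\bigl(\|\xi_+\|^2+\|\xi_-\|^2\bigr).$$
Hence $\phi$ determines $\xi_\pm$ in (1.3), and every solution of (1.3) has the form (4.7). The last formula of (1.4) follows as well, since $\|\xi_+\|=\|\xi_-\|$. ∎

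### 4.3. Generalized Fourier transforms

*Proof of Theorem 1.7. Step I.* By (4.3) and Stone's formula, $\psi\mapsto F^+(\cdot)\psi$ extends to an operator $\mathcal F\colon\mathcal H\to\widetilde{\mathcal H}_I$ with
$$\|1_A\mathcal F\psi\|=\|P_H(A)\psi\|\quad\text{for all Borel sets }A\subset I .$$
So $\mathcal F$ is isometric on $\mathcal H_I$ and zero on its orthogonal complement. The same identity shows that $1_A\mathcal F(1-P_H(A))$ and $1_{I\setminus A}\mathcal FP_H(A)$ vanish. Thus $1_A\mathcal F=\mathcal FP_H(A)$, which is the intertwining property.

If $h$ is orthogonal to the range, then $\int_A\langle h(\lambda),F^+(\lambda)\psi\rangle d\lambda=0$ for all $A$ and all $\psi\in\mathcal B$. Let $\psi$ run through a countable dense subset of $\mathcal B$. Theorem 1.4 (4) then gives $h=0$ almost everywhere.

*Step II.* We compare phases by a differential inequality, as in [HS, IS], but along the flow of their mean. Put $G=S_1-S$ and $Y=\frac12\nabla(S_1+S)$. The two eikonal equations give $Y\cdot\nabla G=0$. Hence
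$$|\partial_rG|\le Cr^{-\epsilon}|\nabla G|,\qquad(Y\cdot\nabla)\nabla G=-(\nabla Y)\nabla G .$$
By (3.1) there is $r_0$, locally uniform in $\lambda$, such that
$$Y\cdot\nabla\bigl(r^{2-\epsilon}|\nabla G|^2\bigr)=r^{1-\epsilon}\bigl(-k\epsilon+O(r^{-\epsilon})\bigr)|\nabla G|^2\le0,\qquad Y\cdot\omega\ge k/2\qquad\text{for }r\ge r_0 .$$
Following the flow of $Y$ back to $r=r_0$ gives $|\nabla G|\le Cr^{-1+\epsilon/2}$. So $|\partial_rG|\le Cr^{-1-\epsilon/2}$, and $\Theta$ exists locally uniformly. Uniqueness in Theorem 1.4 (1) now gives $F_1^\pm(\lambda)=e^{\mp i\Theta(\lambda,\cdot)}F^\pm(\lambda)$. ∎

## 5. Time-dependent scattering theory

The Legendre transform, the wave packet (5.2) and the Abel limit below are taken from [IS]. We can omit the regularization used there, because the leading term of stationary phase in one variable needs only two derivatives.

### 5.1. Time-dependent eikonal equation

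*Proof of Theorem 1.8.* We have $\partial_\lambda S=(r/k)(1+e)$, where $e=s+2\lambda\partial_\lambda s$. By (1.1), $e$ and $\lambda\partial_\lambda e$ are $O(R^{-\sigma})$. So for large $R$ we have $\partial_\lambda^2S\le-r/(2k^3)$, and on $I$ the function $\partial_\lambda S$ decreases from a value above $r/\mu\ge t$ to $0$. Hence $\lambda_c$ exists, is unique, and is $C^{l-1}$. The formulas $\partial_tK=-\lambda_c$ and $\nabla K=(\nabla S)(\lambda_c,x)$ show that $K$ is $C^l$ and solves the stated equation.

From now on evaluate $e$, $s$ and $\nabla(rs)$ at $(\lambda_c,x)$. Then $\sqrt{2\lambda_c}=(r/t)(1+e)$. Logarithmic differentiation shows that $D\log\lambda_c$ is bounded for $D=t\partial_t$ and $D=x_i\partial_{x_j}$. By (1.1), those three functions and their first $D$-derivatives are therefore $O(t^2r^{-2-\sigma})$, and they vanish for $r\le R$. Now (1.5) follows from
$$K=\frac{r^2}{2t}(1+e)(1+2s-e),\quad\partial_tK=-\frac{r^2}{2t^2}(1+e)^2,\quad\nabla K=\frac rt(1+e)\bigl(\omega+\nabla(rs)\bigr).\qquad∎$$

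**Lemma 5.1.** *The limit $\Phi$ in Theorem 1.9 (2) exists locally uniformly on $J^\circ\times\mathbb S^{d-1}$.*

*Proof.* Put $G=K_1-K$ and $Y=\frac12\nabla(K_1+K)$. Then
$$(\partial_t+Y\cdot\nabla)G=0,\qquad Y=x/t+O(t^{-\epsilon}),\qquad\nabla Y=t^{-1}+O(t^{-1-\epsilon}).$$
Differentiating the first equation shows that $t^{2-\epsilon}|\nabla G|^2$ is non-increasing along the curves $\dot x=Y$ for $t\ge t_0$, if $t_0$ is large. Along these curves $x/t$ varies by at most $Ct_0^{-\epsilon}$.

Given $\mu_1>\mu$, we can thus choose $t_0$ so that curves through points with $r\ge\mu_1t$ remain in $\Omega_{\mu,T}$ back to time $t_0$. At such points $|\nabla G|\le Ct^{-1+\epsilon/2}$. For $k\ge\mu_1$ we obtain
$$\tfrac d{dt}G(t,kt\omega)=(k\omega-Y)\cdot\nabla G=O(t^{-1-\epsilon/2}),$$
which is integrable. ∎

### 5.2. Time-dependent wave operators

Again we treat the upper sign. Let $h\in C_c^\infty(J^\circ\times\mathbb S^{d-1})$. Then $U^+(t)h=e^{iK}g$, where $g=t^{-d/2}f(x/t)$ for some $f\in C_c^\infty(\{|x|>\mu\})$. The equation for $K$ gives
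$$(\partial_t+iH)U^+(t)h=e^{iK}\Bigl((\nabla K-x/t)\cdot\nabla g+\tfrac12(\Delta K-d/t)g-\tfrac i2\Delta g+iqg\Bigr).\tag{5.1}$$
Its norm is $O(t^{-1-\epsilon}+t^{-1-\tau})$. By Cook's argument, $W^+$ exists and is an isometry.

**Lemma 5.2.** *Let $S,K$ be as in Theorem 1.8, and let $\phi_\lambda=\phi_+[h(\lambda,\cdot)]$ at energy $\lambda$. Put*
$$\widetilde U(t)h=\frac1{2\pi i}\int e^{-it\lambda}\phi_\lambda\,d\lambda.\tag{5.2}$$
*Then $\|\widetilde U(t)h-U^+(t)h\|_{\mathcal H}\to0$ as $t\to\infty$.*

*Proof.* Write $x=tv\omega$ and $\vartheta(\lambda)=S(\lambda,x)/t-\lambda$. For large $t$, the two functions equal $-i(2\pi t)^{-1/2}\chi_{2R}\,r^{-(d-1)/2}$ times, respectively,
$$\mathcal I=t^{1/2}\int e^{it\vartheta(\lambda)}(2\lambda)^{-1/4}h(\lambda,\omega)\,d\lambda,\qquad\mathcal I_0=(2\pi v)^{1/2}e^{-i\pi/4}e^{iK}h(v^2/2,\omega).$$
We must show that $\mathcal I-\mathcal I_0\to0$ in $L^2(dv\,d\omega)$. By (1.1),
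$$\vartheta=v\sqrt{2\lambda}-\lambda+O\bigl((1+v)t^{-\sigma}\bigr)$$
in $C^2$ on compact subintervals of $I$. Choose $v_1$ with $\mu<\sqrt{2\lambda}<v_1$ on $\operatorname{supp}h$.

If $v\notin[\mu,v_1]$, then $\mathcal I_0=0$. For large $t$ we have $|\vartheta'|\ge c(1+v)$ and $|\vartheta''|\le C(1+v)$ on $\operatorname{supp}h$. One integration by parts gives $|\mathcal I|\le Ct^{-1/2}(1+v)^{-1}$, which suffices.

If $v\in[\mu,v_1]$, then $t\vartheta(\lambda_c)=K$, and $\lambda_c\to v^2/2$ uniformly. Also $|\vartheta'|\ge c|\lambda-\lambda_c|$ and $|\vartheta''|\le C$ on $\operatorname{supp}h$. One integration by parts bounds the contribution of $|\lambda-\lambda_c|\ge Nt^{-1/2}$ to $\mathcal I$ by $C/N$.

In the remaining part substitute $\lambda=\lambda_c+t^{-1/2}y$. For fixed $N$ we have $\vartheta''\to-v^{-2}$ uniformly there, so this part equals
$$e^{iK}v^{-1/2}h(v^2/2,\omega)\int_{-N}^Ne^{-iy^2/(2v^2)}dy+o(1)$$
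uniformly in $v$ and $\omega$. The Fresnel integral tends uniformly to $(2\pi)^{1/2}ve^{-i\pi/4}$ as $N\to\infty$. Hence $\mathcal I-\mathcal I_0\to0$ uniformly on $[\mu,v_1]\times\mathbb S^{d-1}$. ∎

*Proof of Theorem 1.9.* Existence was shown after (5.1), and (2) follows from Lemma 5.1.

Let $S,K$ be as in Theorem 1.8, and let $\psi\in C_c^\infty(\mathbb R^d)$. Since $[H,x]=-\nabla$, we have $\|e^{-itH}\psi\|_{L^2_1}\le C\langle t\rangle$, while $\phi_\lambda$ is bounded in $H^2_{-1}$. By Lemma 5.2 and Fubini's theorem,
$$\begin{aligned}\langle\psi,W^+h\rangle&=\lim_{\Gamma\to0_+}\Gamma\int_0^\infty e^{-\Gamma t}\langle e^{-itH}\psi,\widetilde U(t)h\rangle\,dt\\&=\lim_{\Gamma\to0_+}\frac1{2\pi i}\int\langle-i\Gamma R(\lambda+i\Gamma)\psi,\phi_\lambda\rangle\,d\lambda\\&=\lim_{\Gamma\to0_+}\frac1{2\pi i}\int\bigl(\langle\psi,\phi_\lambda\rangle-\langle R(\lambda+i\Gamma)\psi,(H-\lambda)\phi_\lambda\rangle\bigr)d\lambda .\end{aligned}$$
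By Theorem 1.3, (4.5) and (4.6), this equals $\int\langle F^+(\lambda)\psi,h(\lambda,\cdot)\rangle d\lambda$. So $W^+=(\mathcal F^+)^*$ on $\widetilde{\mathcal H}_J$ for this pair.

Compare general $K$ and $S$ with this pair by means of (2) and Theorem 1.7. This gives (3) with $\Psi=\Phi-\Theta$. It also gives the mapping property in (1), since $(\mathcal F^+)^*$ maps $\widetilde{\mathcal H}_{J'}$ unitarily onto $\mathcal H_{J'}$. ∎

**Remark 5.3.** The endpoint $\lambda_0=\mu^2/2$ must be excluded in Lemma 5.1. Take $V=\langle x\rangle^{-1/4}$, $q=0$, and $S,K$ from Theorem 1.8. Then $\partial_\lambda S=\int_0^r(2\lambda-2\chi_RV)^{-1/2}dr$, which gives $\lambda_c\ge\lambda_0+ct^{-1/4}$ on $\Omega_{\mu,T}$ for large $T$.

Let $f$ be smooth and concave on $J^\circ$, equal to $\log(\lambda-\lambda_0)$ near $\lambda_0$, and zero for large $\lambda$. Put
$$K_1(t,x)=\max_{\lambda>\lambda_0}\bigl(S(\lambda,x)-\lambda t+f(\lambda)\bigr).$$
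The maximizer $\lambda_1$ satisfies $\partial_tK_1=-\lambda_1$ and $\nabla K_1=(\nabla S)(\lambda_1,x)$. So $K_1$ solves the Hamilton–Jacobi equation. Also $f(\lambda_c)\le K_1-K\le f(\lambda_1)$.

Since $f'\geq0$, we have $\lambda_1\ge\lambda_c$. Hence $K_1-K=O(\log t)$, $f'(\lambda_1)=O(t^{1/4})$ and $f''(\lambda_1)=O(t^{1/2})$. For large $r/t$ we have $K_1=K$. For bounded $r/t$, the equation $\partial_\lambda S+f'=t$ gives
$$\lambda_1-\lambda_c=O(t^{-3/4}),\qquad \nabla\lambda_1=x/t^2+O(t^{-5/4}).$$
With (1.1), these bounds show that $K_1$ is a time-dependent phase with $\epsilon=1/4$. But $\Phi=f$ on $J^\circ$, so $e^{i\Phi}$ has no limit at $\lambda_0$, and $K_1-K\to-\infty$ on $r=\mu t$.
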